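\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\Mmb}{\overline{M}}

\title[Two theorems on stable rational curves]{Direct proofs of two theorems on
the cohomology of moduli spaces of stable rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the recursive formula of Bergstr\"om and Minabe for the
action of the symmetric groups on the cohomology of moduli spaces of weighted
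stable rational curves. We write down an equivariant map and check on the fibers
of a reduction morphism that it is an isomorphism. We also prove their theorem on
the longest irreducible constituents of $H^{2i}(\Mmb_{0,n})$, by antisymmetrizing
classes of boundary strata.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $\Mmb_{0,n}$ denote the space of stable rational curves with $n$ marked points.
Relabelling the points turns its rational cohomology into a representation of the
symmetric group $\Sg_n$, whose character was first determined by
Getzler~\cite{Getzler}. Bergstr\"om and Minabe~\cite{BM} proved two theorems about
this representation by means of Hassett's spaces of weighted curves~\cite{Hassett}.
The purpose of this note is to give simpler proofs of both.

The first is their main theorem \cite[Theorem~3.2]{BM}, which is
Theorem~\ref{thm:main} below. It says how the cohomology changes, as a
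representation, under the morphism $\rho$ that lowers some of the weights from
$1/l$ to $1/(l+1)$. The proof in \cite{BM} identifies $\rho$ with the blow-up of a
transversal union of smooth subvarieties. It then factors $\rho$ into smooth
blow-ups as in \cite{KiemMoon}, and follows the cohomology of the proper transforms
through two inductions. The factorization is not symmetric, so the group action
has to be recovered at the end.

Our idea is to look only at the fibers of $\rho$. Each of them is a product of
projective spaces, and its cohomology has a basis of monomials in boundary divisors.
The argument of the Leray--Hirsch theorem then gives the whole decomposition in
one step. It needs no induction, no transversality of centers and no
identification of $\rho$ with a blow-up. The isomorphism is explicit, and its
equivariance can be read off from its definition.

The second theorem \cite[Theorem~5.1]{BM}, which is Theorem~\ref{thm:length} below,
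describes the constituent of $H^{2i}(\Mmb_{0,n})$ whose Young diagram has the
longest columns. It shows in particular that the bound $\min(i+1,n-i-2)$ of Faber
and Pandharipande~\cite{FP} for the number of rows is attained. The only proof we
know of is the original one, which traces constituents through the recursion using
the leading terms of plethysms. We use neither the recursion nor plethysm. We
antisymmetrize the boundary strata in two sets of labels, and find that in the
middle degree a single chain of projective lines spans what is left.

Several of the ingredients have appeared before. Decompositions indexed by
monomials in exceptional divisors occur in the work of Yuzvinsky~\cite{Yuzvinsky}
and Li~\cite{Li} on wonderful compactifications. Li's decomposition, obtained by
iterating the blow-up formula, is the closest to \eqref{eq:iso}.
Zhang~\cite[Proposition~2.4]{Zhang} decomposes $R\rho_*\Qb$ when a single wall is
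crossed, by recognizing $\rho$ as a smooth blow-up. Kannan--Serpente--Yun~\cite{KSY}
and Kiem~\cite{Kiem} compare equivariant Hodge polynomials of Hassett spaces by
stratifying according to rational tails. Splitting a direct image by an explicit
quasi-isomorphism is a known device, used for example by de Cataldo and
Migliorini~\cite{dCM}. As for lengths, the use of strata to bound the number of
rows comes from \cite{CF, FP}, and Ramadas and Silversmith~\cite{RS} study the
$\Sg_n$-action through the relations among strata. A closed formula for the whole
character, which we do not need, is due to Choi, Kiem and Lee~\cite{CKL}.

Section~\ref{sec:prelim} lists the facts about the moduli spaces that we assume.
The main theorem is proved in Section~\ref{sec:formula} and the theorem on lengths
in Section~\ref{sec:length}. These two sections are independent of each other.
Appendix~\ref{sec:LH} contains the Leray--Hirsch argument, and
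Appendix~\ref{sec:young} recalls Young's rule.

%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
We work over $\Cb$ and take cohomology with rational coefficients.

\subsection{Weighted curves and reduction morphisms}\label{sec:hassett}
Let $\abf=(a_1,\ldots,a_n)$ consist of rational numbers in $(0,1]$ with sum greater
than $2$. A connected projective nodal curve of genus zero with $n$ smooth marked
points, of weights $a_1,\ldots,a_n$, is \emph{$\abf$-stable} if
\begin{itemize}
\item[(i)] coinciding marked points have total weight at most $1$, and
\item[(ii)] on every component, the number of nodes and the weights of the marked
points add up to more than $2$.
\end{itemize}
These curves have a smooth projective moduli space $\Mmb_{0,\abf}$. If $\bbf$ is a
second system of weights with $b_j\leq a_j$ for all $j$, then successively
contracting the components that violate (ii) for $\bbf$ defines the \emph{reduction
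morphism} $\Mmb_{0,\abf}\to\Mmb_{0,\bbf}$; see \cite[Theorems~2.1 and~4.1]{Hassett}.

The curves with a node that separates the labels in a set $I$ from the other labels
form, if there are any, a smooth divisor $D_I$. By the deformation theory of a node,
the normal bundle of $D_I$ is the tensor product of the tangent lines to the two
branches at that node; see \cite[\S3]{Hassett} and \cite[Chapter~XI, \S3]{ACG}.

\subsection{Boundary strata}\label{sec:strata}
The following facts are needed only in Section~\ref{sec:length}. The closed strata
of $\Mmb_{0,n}$ correspond to \emph{stable trees}, that is, trees with $n$ labelled
legs and at least three \emph{flags} (legs or half-edges) at each vertex. Write $[T]$
for the class of the stratum of $T$. By \cite{Keel} and \cite[\S7]{KM}:
\begin{itemize}
\item[(K1)] The classes of the trees with $d$ vertices span $H^{2d-2}(\Mmb_{0,n})$.
\item[(K2)] Let $f_1,\ldots,f_4$ be distinct flags at one vertex of a stable tree.
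Let $\Sigma(f_1f_2|f_3f_4)$ be the sum of the classes obtained by splitting this
vertex into two adjacent vertices, in all ways that put $f_1,f_2$ on one and
$f_3,f_4$ on the other. Then $\Sigma(f_1f_2|f_3f_4)=\Sigma(f_1f_3|f_2f_4)$.
\item[(K3)] The class $[T]$ is the product of the classes of the divisors defined by
the edges of $T$. If some label lies in both $I$ and $J$ and some label lies in
neither, then $D_I\cap D_J=\emptyset$ unless $I\subset J$ or $J\subset I$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%
\section{The reduction formula}\label{sec:formula}
Let $\Mmb^n_{k,l}$ be the space $\Mmb_{0,\abf}$ in which the first $k$ points, called
\emph{heavy}, have weight $1$ and the other $n-k$ points, called \emph{light}, have
weight $1/l$. Fix integers $0\leq k\leq n$ and $l\geq1$ for which $\Mmb^n_{k,l+1}$ is
defined, that is,
\begin{equation}\label{eq:total}
k+\frac{n-k}{l+1}>2.
\end{equation}
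We study the reduction morphism
$$\rho\colon X':=\Mmb^n_{k,l}\longrightarrow X:=\Mmb^n_{k,l+1},$$
which commutes with the action of $\Gamma:=\Sg_k\times\Sg_{n-k}$.

\subsection{Coincidence loci}
A \emph{block} is a set of $l+1$ light labels, and a \emph{packing} is a set of
pairwise disjoint blocks. For $\xi\in X$, let $S(\xi)$ be the set of blocks whose
points coincide on the curve $\xi$. It is a packing by condition (i). For a packing
$S$ consider the closed subvariety
$$Y_S:=\{\xi\in X: S\subset S(\xi)\}.$$
In particular $Y_\emptyset=X$.

For $0\leq m\leq\lfloor\frac{n-k}{l+1}\rfloor$, the packings with $m$ blocks form one
$\Gamma$-orbit, and the stabilizer of such a packing $S$ is
$$G_m\cong\Sg_k\times\bigl((\Sg_{l+1})^m\rtimes\Sg_m\bigr)\times\Sg_{n-k-(l+1)m}.$$
Conditions (i) and (ii) do not distinguish $l+1$ coinciding points of weight
$1/(l+1)$ from one point of weight $1$. Hence
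\begin{equation}\label{eq:Y}
Y_S\cong\Mmb^{n-lm}_{k+m,l+1}.
\end{equation}
Under this identification $(\Sg_{l+1})^m$ acts trivially, $\Sg_m$ permutes the $m$
new heavy points, and the other two factors of $G_m$ permute the remaining points.
Let $W_m$ be the resulting graded representation of $G_m$ on
$H^*(\Mmb^{n-lm}_{k+m,l+1})$.

\subsection{The fibers}
\begin{lemma}\label{lem:fiber}
For every block $I$ we have $\rho^{-1}(Y_{\{I\}})=D_I$. For every $\xi\in X$ we have
$$H^*\bigl(\rho^{-1}(\xi)\bigr)=\bigotimes_{I\in S(\xi)}\Qb[t_I]/(t_I^{\,l}),$$
where $t_I$ is the restriction of $[D_I]$.
\end{lemma}

\begin{proof}
We first determine which components $\rho$ contracts. On a component with at least
two nodes, condition (ii) does not depend on the weights. An irreducible curve stays
stable by \eqref{eq:total}. A component with one node becomes unstable exactly when
it carries no heavy point and its number $s$ of light points satisfies
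$s/(l+1)\leq1<s/l$. This means that its labels form a block $I$, and we then call it
an \emph{$I$-tail}. Two such tails cannot meet, by \eqref{eq:total}. Contracting a
tail replaces a node of its neighbor by points of total weight $1$, so no further
contraction occurs.

On a curve in $X'$ the points of a block never all coincide. It follows that
$\rho^{-1}(Y_{\{I\}})=D_I$, and that $\rho^{-1}(\xi)$ consists of the curves obtained
from $\xi$ by replacing each block $I\in S(\xi)$ with an arbitrary $I$-tail.

Put the node of an $I$-tail at $\infty$, and translate its marked points
$(z_j)_{j\in I}$ so that $\sum z_j=0$. Condition (i) says only that the $z_j$ are not
all zero, and they are determined up to a common scalar. So the $I$-tails are
parametrized by a projective space $P_I\cong\Pb^{l-1}$. Gluing gives a bijective
morphism, hence a homeomorphism,
$$\prod_{I\in S(\xi)}P_I\longrightarrow\rho^{-1}(\xi).$$
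The $z_j$ are sections of $\mathcal{O}_{P_I}(1)$, and the universal tail is the total
space of this line bundle completed by a section at infinity. Its tangent line at
infinity is therefore $\mathcal{O}_{P_I}(-1)$. The other branch of the node lies on
the fixed curve $\xi$. Thus the normal bundle of $D_I$ pulls back to
$\mathcal{O}_{P_I}(-1)$, and $-t_I$ is the hyperplane class of $P_I$.
\end{proof}

\subsection{The main theorem}
Write $H^+$ for cohomology in positive degrees. We let $G_m$ act on
$H^+(\Pb^{l-1})^{\otimes m}$ through its quotient $\Sg_m$, which permutes the factors.

\begin{theorem}[{\cite[Theorem 3.2]{BM}}]\label{thm:main}
There is an isomorphism of graded representations of $\Sg_k\times\Sg_{n-k}$
\begin{equation}\label{eq:main}
H^*(\Mmb^n_{k,l})\cong H^*(\Mmb^n_{k,l+1})\oplus
\bigoplus_{m=1}^{\lfloor\frac{n-k}{l+1}\rfloor}
{\rm Ind}_{G_m}^{\Sg_k\times\Sg_{n-k}}
\Bigl(W_m\otimes H^+(\Pb^{l-1})^{\otimes m}\Bigr).
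\end{equation}
\end{theorem}

\begin{proof}
Let $\delta_I\in H^2_{D_I}(X')$ be the class of $D_I$ in cohomology with supports.
Consider the pairs $(S,e)$, where $S$ is a possibly empty packing and
$e=(e_I)_{I\in S}$ consists of integers with $1\leq e_I\leq l-1$. Put $|e|=\sum e_I$.
The monomial $\delta^e:=\prod_{I\in S}\delta_I^{e_I}$ is a class of degree $2|e|$
with support in $\bigcap_{I\in S}D_I=\rho^{-1}(Y_S)$. We therefore have a map
\begin{equation}\label{eq:iso}
\bigoplus_{(S,e)}H^{*-2|e|}(Y_S)\longrightarrow H^*(X'),\qquad
(y_{S,e})\longmapsto\sum_{(S,e)}\rho^*y_{S,e}\cup\delta^e .
\end{equation}
Fix $\xi\in X$. The $\delta^e$ with $\xi\in Y_S$, that is, with $S\subset S(\xi)$,
restrict on $\rho^{-1}(\xi)$ to the monomials in the $t_I$ with all exponents less than
$l$, each occurring once. These form a basis by Lemma~\ref{lem:fiber}. Hence
\eqref{eq:iso} is an isomorphism by Lemma~\ref{lem:LH}.

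An element $\gamma\in\Gamma$ carries $Y_S$ to $Y_{\gamma S}$ and $\delta_I$ to
$\delta_{\gamma I}$. So \eqref{eq:iso} is equivariant, with $\Gamma$ permuting the
summands on the left. If $S$ has $m$ blocks, the exponents $e$ index the monomial
basis of $H^+(\Pb^{l-1})^{\otimes m}$. By \eqref{eq:Y}, the summands belonging to $S$
then form the representation $W_m\otimes H^+(\Pb^{l-1})^{\otimes m}$ of $G_m$.
Summing over the orbit of $S$ gives the induced representation in \eqref{eq:main},
and the empty packing gives $H^*(X)$.
\end{proof}

\begin{remark}
The proof is valid without change for integral coefficients. So \eqref{eq:main} also
holds as an isomorphism of graded $\mathbb{Z}[\Sg_k\times\Sg_{n-k}]$-modules.
\end{remark}

The algorithm of \cite{BM} follows as it does there. The induced terms in
\eqref{eq:main} involve fewer than $n$ points. Starting from
$\Mmb^n_{0,\lfloor(n-1)/2\rfloor}$, one lowers $l$ to reach $\Mmb^n_{0,1}=\Mmb_{0,n}$,
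restricts to $\Sg_k\times\Sg_{n-k}$, and raises $l$ to reach any $\Mmb^n_{k,l}$.

\subsection{An example}
Take $n=7$, $k=0$ and $l=2$, so that $X'\cong\Mmb_{0,7}$. There are $35$ packings with
one block, for which $Y_S\cong\Pb^2$, and $70$ with two blocks, for which $Y_S$ is a
point. The even Betti numbers of $X$ are $1,7,22,7,1$, see \cite[\S4.3]{BM}. Adding
$35\cdot(0,1,1,1,0)$ and $70\cdot(0,0,1,0,0)$ gives the even Betti numbers
$1,42,127,42,1$ of $\Mmb_{0,7}$.

%%%%%%%%%%%%%%%%%%%%%%
\section{Lengths}\label{sec:length}
Let $V_\lambda$ be the irreducible representation of $\Sg_n$ attached to a partition
$\lambda$, and let $\lambda'$ be the conjugate partition. The \emph{length} of a
representation is the largest $\lambda_1'$ among its constituents $V_\lambda$. As in
\cite{BM}, we write $\lambda>\mu$ if $\lambda'$ is lexicographically greater than
$\mu'$, and we let $w_{n,i}$ be the greatest $\lambda$ for which $V_\lambda$ occurs in
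$H^{2i}(\Mmb_{0,n})$. Since $\Mmb_{0,3}$ is a point, we assume that $n\geq4$.

\begin{theorem}[{\cite[Theorem 5.1]{BM}}]\label{thm:length}
Let $0\leq i\leq n-3$, and put $d=\min(i+1,n-i-2)$ and $w=w_{n,i}$.
\begin{itemize}
\item[{\bf (i)}] If $i\notin\{\frac{n-4}{2},\frac{n-3}{2},\frac{n-2}{2}\}$, then
$w_1'=w_2'=d$ and $w_3'\geq1$.
\item[{\bf (ii)}] Otherwise $w=(4,2^{(n-4)/2})$ for even $n$ and
$w=(4,2^{(n-5)/2},1)$ for odd $n$, and $V_w$ occurs exactly once in
$H^{2i}(\Mmb_{0,n})$.
\end{itemize}
\end{theorem}

For disjoint sets of labels $A$ and $B$, put
$$\alpha:=\sum_{\sigma\in\Sg_A\times\Sg_B}{\rm sgn}(\sigma)\,\sigma .$$
Call a stable tree \emph{admissible} if each vertex has at most one leg in $A$ and at
most one in $B$. Any other tree $T$ is fixed by a transposition in
$\Sg_A\times\Sg_B$, so that $\alpha[T]=0$.

\begin{proposition}\label{prop:line}
Let $n\geq4$ be equal to $2d+1$ or $2d+2$. Name the labels $x,1,2,\ldots,n-2,y$, and
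let $A$ and $B$ consist of the odd and of the even numbers among them. Then
$\alpha H^{2d-2}(\Mmb_{0,n})$ has dimension one, and the transposition $\tau=(x\,y)$
acts trivially on it.
\end{proposition}

\begin{proof}
The case $d=1$ is trivial, so let $d\geq2$. By (K1), the space is spanned by the
$\alpha[T]$ with $T$ admissible on $d$ vertices. Since $|A|=d$, each vertex of such a
tree has exactly one leg in $A$.

\emph{Step 1: chains span.} An \emph{end} of $T$ is a vertex on exactly one edge. Call
an end \emph{bare} if it carries neither $x$ nor $y$. Suppose that $u$ is a bare end.
By stability it has exactly two legs, $a\in A$ and $b\in B$. Let $v$ be its neighbor,
let $a'$ be the leg of $v$ in $A$, and let $f$ be the flag at $v$ that leads to $x$.
Thus $f$ is either $x$ itself or half of an edge other than $uv$. Contract $uv$ and
apply (K2):
$$\alpha\,\Sigma(ab|a'f)=\alpha\,\Sigma(aa'|bf)=0 .$$
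One term on the left is $\alpha[T]$. The others come from $T$ by moving some flags,
different from $a'$ and $f$, from $v$ to $u$. If the new tree is admissible, then $u$
has received $x$, $y$ or an edge, so it is no longer a bare end. Nor is $v$ a bare end,
because it keeps $f$. So the new tree has fewer bare ends.

By induction, admissible trees without bare ends suffice to span. Such a tree has only
two ends, so it is a chain with $x$ at one end and $y$ at the other.

\emph{Step 2: one chain spans, and $\tau$ fixes its image under $\alpha$.} At the cost
of a sign, we may assume that the legs in $A$, and likewise those in $B$, increase
along the chain from $x$ to $y$. Note that $\tau$ commutes with $\alpha$, and that
reversing the order of $s$ letters has sign $(-1)^{\binom s2}$.

If $n=2d+2$, then $|B|=d$ and only one chain $C$ remains. The tree $\tau C$ is $C$ with
the orders of $A$ and $B$ reversed. The two signs cancel, so $\tau\alpha[C]=\alpha[C]$.

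If $n=2d+1$, then $|B|=d-1$ and there remain chains $C_1,\ldots,C_d$, where the $j$th
vertex of $C_j$ has no leg in $B$. For $j<d$, contract the edge between the $j$th and
$(j+1)$st vertices of $C_j$. The new vertex has five flags: two legs $a<a'$ in $A$, one
leg in $B$, and the flags $f_x$ and $f_y$ that lead to $x$ and $y$. By (K2),
$$\alpha[C_j]+\alpha[C_{j+1}]=\alpha\,\Sigma(af_x|a'f_y)=\alpha\,\Sigma(aa'|f_xf_y)=0.$$
So $\alpha[C_1]$ spans. The tree $\tau C_1$ is $C_d$ with the orders of $A$ and $B$
reversed. As $\binom d2+\binom{d-1}2=(d-1)^2$, we get
$\tau\alpha[C_1]=(-1)^{d-1}\alpha[C_d]=\alpha[C_1]$.

\emph{Step 3: the space is not zero.} Put $J_j=\{x,1,\ldots,j\}$ and
$$c=\prod_{j\text{ even}}[D_{J_j}],\qquad c'=\prod_{j\text{ odd}}[D_{J_j}],$$
where $1\leq j\leq n-3$. Then $c$ has degree $2d-2$. By (K3), $cc'$ is the class of a
trivalent chain, that is, of a point.

Suppose that $\sigma\in\Sg_A\times\Sg_B$ and $(\sigma c)c'\neq0$. Then (K3) gives
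$J_{j-1}\subset\sigma J_j\subset J_{j+1}$ for each even $j$ in this range, the second
inclusion being automatic if $j=n-3$. The sets $\sigma J_j$ and $J_j$ contain equally
many even numbers, so they are equal. Hence $\sigma$ preserves each of the pairs
$\{1,2\},\{3,4\},\ldots$, and also the unpaired number $n-2$ if $n$ is odd. Since it
preserves parity, it is the identity. Therefore $(\alpha c)c'=cc'\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Representations of $\Sg_n$ are self-dual, so by Poincar\'e duality we may assume that
$d=i+1$. Then $n\geq2d+1$, and (ii) is the case $n\leq2d+2$. Put
$H=H^{2d-2}(\Mmb_{0,n})$.

Among any $d+1$ legs of a tree with $d$ vertices, two share a vertex. So
antisymmetrizing in $d+1$ labels kills $H$, and \eqref{eq:young} shows that
$\lambda_1'\leq d$ for every constituent $V_\lambda$ of $H$. This is the bound of
\cite{FP}. If $|A|=d$ and $|B|=r\leq d$, then for these constituents \eqref{eq:young}
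becomes
\begin{equation}\label{eq:test}
\alpha V_\lambda\neq0\iff\lambda_1'=d\ \text{ and }\ \lambda_2'\geq r .
\end{equation}
The constituents that survive $\alpha$ are thus greater than those that do not. In
particular, $\alpha H\neq0$ implies $\alpha V_w\neq0$.

(i) The forgetful morphism $\Mmb_{0,n}\to\Mmb_{0,2d+2}$ is $\Sg_{2d+2}$-equivariant.
It has a section, so pullback along it is injective. By Proposition~\ref{prop:line} we
get $\alpha H\neq0$ with $r=d$. Hence $w_1'=w_2'=d$, and $w_3'\geq1$ because $n>2d$.

(ii) Take $A$ and $B$ as in Proposition~\ref{prop:line}, so that $r=n-2-d$ is positive
and equals $d$ or $d-1$. Since $\alpha H$ is a line, $V_w$ occurs exactly once. By
\eqref{eq:test}, $w'$ is one of
$$(d,r,1,1),\qquad(d,r,2),\qquad(d,r+1,1).$$
In the last two cases $w'$ would dominate the partition with parts $d$, $r$ and $2$. By
Young's rule, $V_w$ would then contain the sign representation of
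$\Sg_A\times\Sg_B\times\Sg_{\{x,y\}}$. This is impossible, since $\tau$ acts trivially
on $\alpha H$. So $w'=(d,r,1,1)$, which is the conjugate of the stated partition.
\end{proof}

In both cases we have found that $w_1'=d$.

\begin{corollary}
For $n\geq3$ and $0\leq i\leq n-3$, the representation $H^{2i}(\Mmb_{0,n})$ has length
$\min(i+1,n-i-2)$.
\end{corollary}

\appendix
%%%%%%%%%%%%%%%%%%%%%%
\section{The Leray--Hirsch argument with supports}\label{sec:LH}
We use the classical topology and the basic operations on sheaves
\cite[Chapter~II]{KS}. For a closed subset $Z$ of a variety $M$, let $\Qb_Z$ be the
constant sheaf on $Z$, extended by zero. In the derived category of $M$ we have
$$H^p(Z)={\rm Hom}(\Qb_M,\Qb_Z[p]),\qquad
H^q_Z(M):=H^q(M,M\setminus Z)={\rm Hom}(\Qb_Z,\Qb_M[q]).$$
Composition gives the product $\cup\colon H^p(Z)\otimes H^q_Z(M)\to H^{p+q}(M)$.

\begin{lemma}\label{lem:LH}
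Let $\rho\colon X'\to X$ be a morphism of projective varieties. Let $Y_1,\ldots,Y_N$ be
closed subvarieties of $X$, not necessarily distinct, and let
$u_j\in H^{q_j}_{\rho^{-1}(Y_j)}(X')$. Suppose that for every $\xi\in X$ the classes
$u_j$ with $\xi\in Y_j$ restrict to a basis of $H^*(\rho^{-1}(\xi))$. Then
$$\bigoplus_jH^{*-q_j}(Y_j)\longrightarrow H^*(X'),\qquad
(y_j)\longmapsto\sum_j\rho^*y_j\cup u_j$$
is an isomorphism.
\end{lemma}

\begin{proof}
Since $\Qb_{\rho^{-1}(Y_j)}=\rho^*\Qb_{Y_j}$, the $u_j$ define by adjunction a morphism
$$\bigoplus_j\Qb_{Y_j}[-q_j]\longrightarrow R\rho_*\Qb_{X'} .$$
At $\xi$, the stalk on the left has one generator for each $j$ with $\xi\in Y_j$. By
proper base change, the stalk on the right has cohomology $H^*(\rho^{-1}(\xi))$, and the
$j$th generator maps to the restriction of $u_j$. So the morphism is a
quasi-isomorphism. The map in the statement is the one it induces on hypercohomology.
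\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Young's rule}\label{sec:young}
Let $\lambda$ and $\nu$ be partitions of $n$. The multiplicity of the sign representation
of $\Sg_{\nu_1}\times\Sg_{\nu_2}\times\cdots$ in $V_\lambda$ is the Kostka number
$K_{\lambda'\nu}$. It is positive exactly when $\lambda'$ \emph{dominates} $\nu$, that
is, when $\lambda_1'+\cdots+\lambda_j'\geq\nu_1+\cdots+\nu_j$ for all $j$; see
\cite[I.6--I.7]{Mac}.

The element $\alpha$ of Section~\ref{sec:length} is a nonzero multiple of the projector
onto the sign representation of $\Sg_A\times\Sg_B$. Suppose that $|A|\geq|B|$, where $B$
may be empty. Taking $\nu$ with parts $|A|,|B|,1,\ldots,1$, we obtain
\begin{equation}\label{eq:young}
\alpha V_\lambda\neq0\iff
\lambda_1'\geq|A|\ \text{ and }\ \lambda_1'+\lambda_2'\geq|A|+|B| ,
\end{equation}
because the inequalities for the parts equal to $1$ follow from these two.

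\begin{thebibliography}{99}

\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths,
\emph{Geometry of algebraic curves, Vol.~II}, Springer, 2011.

\bibitem{BM} J.~Bergstr\"om and S.~Minabe,
\emph{On the cohomology of moduli spaces of (weighted) stable rational curves},
arXiv:1111.6438.

\bibitem{dCM} M.~A.~de Cataldo and L.~Migliorini,
\emph{The Douady space of a complex surface}, Adv. Math. \textbf{151} (2000), 283--312.

\bibitem{CKL} J.~Choi, Y.-H.~Kiem and D.~Lee,
\emph{Representations on the cohomology of $\overline{\mathcal{M}}_{0,n}$},
arXiv:2203.05883.

\bibitem{CF} C.~Consani and C.~Faber,
\emph{On the cusp form motives in genus 1 and level 1}, arXiv:math/0504418.

\bibitem{FP} C.~Faber and R.~Pandharipande,
\emph{Tautological and non-tautological cohomology of the moduli space of curves},
arXiv:1101.5489.

\bibitem{Getzler} E.~Getzler,
\emph{Operads and moduli spaces of genus $0$ Riemann surfaces},
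in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995, 199--230.

\bibitem{Hassett} B.~Hassett,
\emph{Moduli spaces of weighted pointed stable curves},
Adv. Math. \textbf{173} (2003), 316--352.

\bibitem{KSY} S.~Kannan, S.~Serpente and C.~H.~Yun,
\emph{Equivariant Hodge polynomials of heavy/light moduli spaces},
Forum Math. Sigma \textbf{12} (2024).

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{Keel} S.~Keel,
\emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero},
Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem{Kiem} Y.-H.~Kiem,
\emph{Hodge--Deligne polynomials and $S_n$-representations on the cohomology of
$\overline{\mathcal{M}}_{2,n}$}, arXiv:2610.33971.

\bibitem{KiemMoon} Y.-H.~Kiem and H.-B.~Moon,
\emph{Moduli spaces of weighted pointed stable rational curves via GIT},
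arXiv:1002.2461.

\bibitem{KM} M.~Kontsevich and Yu.~Manin,
\emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry},
Comm. Math. Phys. \textbf{164} (1994), 525--562.

\bibitem{Li} L.~Li,
\emph{Chow motive of Fulton--MacPherson configuration spaces and wonderful
compactifications}, arXiv:math/0611459.

\bibitem{Mac} I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{RS} R.~Ramadas and R.~Silversmith,
\emph{Two-dimensional cycle classes on $\overline{\mathcal{M}}_{0,n}$}, arXiv:2004.05491.

\bibitem{Yuzvinsky} S.~Yuzvinsky,
\emph{Cohomology bases for the De Concini--Procesi models of hyperplane arrangements and
sums over trees}, Invent. Math. \textbf{127} (1997), 319--335.

\bibitem{Zhang} H.~Zhang,
\emph{A Murphy's law for supports of forgetful maps between moduli spaces of stable
pointed curves}, arXiv:2608.10461.

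\end{thebibliography}
\end{document}
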